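# The preimages of the Haefliger–Wu invariant below the metastable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a closed $k$-connected PL $n$-manifold and $m\ge n+3$. We determine the preimages of the Haefliger–Wu invariant $\alpha$ of PL embeddings $N\to\mathbb R^m$ for $2m=3n+2-k$. If $m-n$ is even or $N$ is non-orientable, then $\alpha$ is bijective. Otherwise each preimage is in bijection with a quotient of $H_{k+1}(N;\mathbb Z_3)$, given by a cup product formula. This proves a conjecture of A. Skopenkov in a stronger form. We also show that the preimages are finite for $2m\ge 3n+2-2k$, and that $\alpha$ is bijective for $2m\ge3n+1-k$ when $m-n$ is even and $k\ge1$. Both bounds are sharp.

## 1. Introduction and main results

The Knotting Problem asks for a description of the set $\operatorname{Emb}^m(N)$ of isotopy classes of embeddings $N\to\mathbb R^m$. Its classical tool is the Haefliger–Wu invariant. We measure how far this invariant is from being complete, in the first dimensions where this was not known.

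Manifolds, embeddings and isotopies are piecewise linear (PL). Throughout, $N$ is a closed $k$-connected $n$-manifold, with $k\ge0$, $n\ge2$ and $m\ge n+3$. We only use that $N$ is connected and $H_1(N)=\dots=H_k(N)=0$. We write $\mathbb Z_3=\mathbb Z/3$, and $\iota$ for the fundamental cohomology class of a sphere.

Let $\widetilde N$ be the complement of the diagonal in $N^2$, and let $t$ swap the coordinates. An embedding $f$ has the Gauss map
$$\widetilde f:\widetilde N\to S^{m-1},\qquad (x,y)\mapsto\frac{fx-fy}{|fx-fy|},$$
which takes $t$ to the antipodal map. Passing to its equivariant homotopy class gives the Haefliger–Wu invariant
$$\alpha:\operatorname{Emb}^m(N)\to\pi^{m-1}_{eq}(\widetilde N).$$

**Known Isotopy Theorem.** *(a) [Sk02] The map $\alpha$ is bijective for $2m\ge3n+3-k$ and surjective for $2m\ge3n+2-k$.*

*(b) [Sk07] Let $N$ be orientable, $2m=3n+2-k$ and $n\ge3k+6$. Then each preimage of $\alpha$ injects into a quotient of $H_{k+1}(N;\mathbb Z)$ for $m-n$ odd, and of $H_{k+1}(N;\mathbb Z_2)$ for $m-n$ even. The map $\alpha$ is bijective for $(n,k,m)=(6,0,10)$, and for five triples with $m-n=8$ if $N$ is almost parallelizable.*

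Part (b) identifies neither the quotient nor the image of the injection. We identify the preimages exactly.

Call a cohomology class $u$ of $N^2$ or $\widetilde N$ *symmetric* if $t^*u=(-1)^mu$. Suppose that $N$ is oriented and $m-n$ is odd. The involution acts on $H^*(N^2,\widetilde N)$ by $(-1)^n$. So, when 2 is invertible in the coefficients, each symmetric class of $\widetilde N$ extends uniquely to a symmetric class of $N^2$. We use the following notation.

- For $\varphi\in\pi^{m-1}_{eq}(\widetilde N)$, let $\omega(\varphi)\in H^{m-1}(N^2;\mathbb Z_3)$ be the symmetric extension of $\varphi^*\iota$.
- Let $S(N)\subset H^{m-2}(N^2;\mathbb Z_3)$ be the subgroup of symmetric classes of the form $g^*\iota$, where $g:N^2\to S^{m-2}$ is a map.
- For $u,v\in H^*(N^2;\mathbb Z_3)$ put
$$u\star v=(p_{1*}+p_{2*}+p_{3*})\big((p_{12}^*u\cup p_{23}^*v)\cap[N^3]\big)\in H_*(N;\mathbb Z_3),$$
where $p_i:N^3\to N$ and $p_{ij}:N^3\to N^2$ are the projections.

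**Preimage Theorem.** *Let $2m=3n+2-k$.*

*(a) If $m-n$ is even or $N$ is non-orientable, then $\alpha$ is bijective.*

*(b) If $m-n$ is odd and $N$ is oriented, then $\alpha$ is surjective, and its preimages are the orbits of an action of $H_{k+1}(N;\mathbb Z_3)$ on $\operatorname{Emb}^m(N)$. The stabilizer of each element of $\alpha^{-1}(\varphi)$ is $\omega(\varphi)\star S(N)$. Thus there is a bijection*
$$\alpha^{-1}(\varphi)\ \longleftrightarrow\ H_{k+1}(N;\mathbb Z_3)\big/\big(\omega(\varphi)\star S(N)\big).$$

The Conjecture of [Sk07, §1] has two parts. The first says that for almost parallelizable $N$ and $n\ge3k+4$ the preimages are the orbits of an action of the homology group in the Known Isotopy Theorem (b). This follows, without either assumption: let that group act through $\mathbb Z_3$ for $m-n$ odd, and trivially for $m-n$ even. The second part, bijectivity for $(n,k,m)=(7,1,11)$ and $(19,5,27)$, is contained in (a).

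Here are three instances of (b).

1. If $f(N)\subset\mathbb R^{m-1}$, then $\omega=0$. So exactly $|H_{k+1}(N;\mathbb Z_3)|$ isotopy classes have the same invariant as $f$.
2. If $N=S^1\times S^{n-1}$ with $4\mid n$ and $n\ge8$, then $H^{m-1}(N^2)=0$. So $\alpha$ is three-to-one.
3. Let $N=S^1\times S^3$ and $m=7$. Let $y,z$ generate $H^1,H^3$ and put $v=yz$. Then $\omega=\pm\lambda\,z\times z$, where $\lambda$ is the linking number of the images of two parallel 3-spheres. The group $S(N)$ is generated by $v\times y-y\times v$. So the stabilizer is $\lambda\mathbb Z_3$, and the preimage has $\gcd(\lambda,3)$ elements.

Our method also reaches smaller $m$.

**Range Theorem.** *(a) If $m-n$ is even, $k\ge1$ and $2m\ge3n+1-k$, then $\alpha$ is bijective.*

*(b) If $2m\ge3n+2-2k$, then all preimages of $\alpha$ are finite.*

Neither inequality can be weakened, for any $k$.

**Sharpness Examples.** *Put $c=m-n$.*

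*(a) Let $c\ge4$ be even, $1\le k\le 2c-2$ and $N=S^{k+1}\times S^{2c-1}$. Then $2m=3n-k$ and $\alpha$ is not injective.*

*(b) Let $c\ge k+3$, $n=2c+2k-1$, and let $N$ be the connected sum of two copies of $S^{k+1}\times S^{n-k-1}$. Then $2m=3n+1-2k$ and $\alpha$ has an infinite preimage.*

For $2m=3n+1-k$, embeddability is deduced in [Sk07] from the existence of an equivariant map for eight triples $(n,k,m)$, under tangential assumptions. All of them have $m-n\in\{4,8\}$, and so fall under part (a) below.

**Embedding Theorem.** *(a) The map $\alpha$ is surjective for $2m\ge3n+1-k$ if $m-n$ is even or $N$ is non-orientable. It is surjective for $2m\ge3n-k$ if $m-n$ is even and $k\ge1$.*

*(b) Let $2m=3n+1-k$, $m-n$ be odd and $N$ be oriented. There is a class $c(N)\in H_{k+1}(N;\mathbb Z_3)$ such that $\varphi$ is in the image of $\alpha$ if and only if $\omega(\varphi)\star\omega(\varphi)=c(N)$.*

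If $N$ embeds in $\mathbb R^{m-1}$, then $c(N)=0$ by (b). We do not compute $c(N)$ in general.

**Relation to other work.** We do not use the $\beta$-invariant of [Sk07]. The deep input is the description of topological embeddings by configuration categories, due to Boavida de Brito–Weiss [BW24] and Krannich–Kupers [KK24]. Our analysis of the resulting tower follows the pattern of [We99, GW24, KK24]. The main point is that its $r$-th layer is governed by the homology of $N^r$ *relative to the thin diagonal*. Modulo permutations, the diagonal $N\to N^3$ acts on the first non-trivial homology group as multiplication by 3. This is the source of $\mathbb Z_3$.

The third stage of the smooth tower was studied by Munson [Mu05]. Arone and Krushkal [AK21] identified its primary obstruction with the Arnold class, an idea we use. Crowley and Skopenkov [CS16] classified smooth embeddings of 4-manifolds with torsion-free $H_1$ in $\mathbb R^7$ modulo knots, by a quotient of $H_1$ resembling ours. They announce a PL sequel, so we claim no priority for $(n,m)=(4,7)$.

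**A discrepancy.** The Preimage Theorem contradicts the PL case of [Sk06, Main Theorem 1.3 and Example 1.7]; the example is also quoted in [Sk07]. There the Whitehead torus $S^1\times S^{2l-1}\to\mathbb R^{3l+1}$, whose $\alpha$-invariant is trivial, is claimed to be knotted for most odd $l$ and to have infinite order for even $l$. These claims are derived from almost smooth versions, on which our results have no bearing, by means of [Sk06, Theorem 2.3].

A classical argument independently rules out the infinite order claim for even $l>2$. By [Sk06, Theorem 2.4.a] the even multiples of the Whitehead torus extend to embeddings of $D^2\times S^{2l-1}$. By unknotting of spheres and block bundle theory [RS68], all PL isotopy classes of such embeddings come from $\pi_{2l-1}(G_{l+2}/G_l)$, where $G_j$ is the space of self-equivalences of $S^{j-1}$. This group is finite, because $G_{l+2}/G_l$ has rational homotopy only in degrees $l$ and $l+1$.

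## 2. Proofs

All limits, colimits, fibres and lifts are meant in the homotopy sense. Equivariant (co)homology is that of the Borel construction. A "pair" may be any map, replaced by its mapping cylinder.

### Configuration categories

For a finite set $S$ and a manifold $U$, let $F_S(U)$ be the space of injections $S\to U$. Write $F_r(U)$ when $S=\{1,\dots,r\}$.

The configuration category $\operatorname{con}(U)$ is an $\infty$-category over the category $\mathrm{Fin}$ of finite sets. Its objects over $S$ are the points of $F_S(U)$. A morphism $x\to y$ over $v:S\to T$ is a path in $U^S$ from $x$ to $y\circ v$, along which points may collide but never separate. We use the following properties [BW18, §3].

**(C1)** Morphisms over bijections are invertible. Morphisms over injections are inclusions of subconfigurations. Each morphism factors uniquely as a morphism over a surjection followed by such an inclusion.

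**(C2)** Fix $y$ and $v:S\to T$. For $S'\subset S$ let $X_{S'}$ be the space of all morphisms into $y$ over $v|_{S'}$. Then restriction gives an equivalence $X_{S'}\simeq\prod_{\tau\in T}X_{S'\cap v^{-1}\tau}$.

**(C3)** If $U=\mathbb R^m$ and $|T|=1$, then the source map $X_{S'}\to F_{S'}(\mathbb R^m)$ is an equivalence.

Let $T_r$ be the space of functors over $\mathrm{Fin}$ to $\operatorname{con}(\mathbb R^m)$ from the full subcategory of $\operatorname{con}(N)$ on configurations of at most $r$ points. Put $T_\infty=\lim T_r$.

**Comparison Theorem** ([BW24, Theorem 1.1, Corollary 1.3 and Remark 1.4], with the convergence theorem of [KK24, §6]). *For $m\ge n+3$ and $m\ge5$, the natural map from the space of locally flat topological embeddings $N\to\mathbb R^m$ to $T_\infty$ is a weak equivalence.*

In these dimensions the PL and locally flat isotopy classifications coincide [Br72; La76, Appendix]. Hence $\operatorname{Emb}^m(N)=\pi_0T_\infty$.

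We also need the following special case of [HRS25, Theorem 5.12].

**Reedy Extension Theorem.** *Let $\mathcal A$ be a full subcategory of an $\infty$-category $\mathcal B$, and let $\mathcal G$ be the groupoid of objects outside $\mathcal A$. Suppose that for each morphism $u$ between objects of $\mathcal G$, the category of factorizations of $u$ through $\mathcal A$ is empty if $u$ is invertible, and weakly contractible otherwise. Let $F$ be a functor from $\mathcal A$ to a category of presheaves. Then extensions of $F$ to $\mathcal B$ are equivalent to factorizations*
$$\operatorname*{colim}_{a\to x}Fa\ \to\ Fx\ \to\ \lim_{x\to a}Fa\qquad(a\in\mathcal A)$$
*of the canonical map, natural in $x\in\mathcal G$.*

By the Yoneda embedding this applies to any target, once the two arrows are read as a cocone and a cone.

### The layers of the tower

Put $M_r=\lim_{S\subsetneq\{1,\dots,r\}}F_S(\mathbb R^m)$. Let $L_r$ be the classifying space of the category of morphisms $x\to y$ in $\operatorname{con}(N)$ such that $x\in F_r(N)$, the underlying map is surjective, and $2\le|y|<r$. Note that collisions of all $r$ points are excluded.

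**Layer Lemma.** *A point $F\in T_{r-1}$ determines, naturally in $F$, a $\Sigma_r$-equivariant square*
$$\begin{array}{ccc}L_r&\longrightarrow&F_r(\mathbb R^m)\\ \downarrow&&\downarrow\\ F_r(N)&\longrightarrow&M_r.\end{array}$$
*The fibre of $T_r\to T_{r-1}$ over $F$ is the space of equivariant lifts $F_r(N)\to F_r(\mathbb R^m)$ in this square.*

*Proof.* Let $\mathcal B$ and $\mathcal A$ consist of the configurations of at most $r$ and at most $r-1$ points. Then $\mathcal G=F_r(N)/\Sigma_r$. An invertible morphism $u:x\to x'$ between $r$-point configurations does not factor through $\mathcal A$. If $u$ is not invertible, then taking images deforms its category of factorizations onto those passing through a proper subconfiguration of $x'$. Among these the image of $u$ is initial. So the Reedy Extension Theorem applies.

Fix $x\in\mathcal G$, lying over $S$. By (C1), the colimit may be taken over the poset $\mathcal P$ of proper subconfigurations of $x$. Likewise, the limit may be taken over the category $\mathcal Q$ of morphisms $x\to y$ over non-injective surjections.

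The functor $F|_{\mathcal P}$ is a point of $M_r$. An object $z$ over $S$ with a cocone $F|_{\mathcal P}\to z$ is a point of the fibre $\Phi_x$ of $F_r(\mathbb R^m)\to M_r$ over that point.

Take $(x\to y)\in\mathcal Q$, lying over $v:S\to T$. Let $E_y$ be the space of points $z\in\Phi_x$ together with a morphism $z\to Fy$ over $v$ compatible with the cocones. Let $E_y(z)$ be the fibre of $E_y\to\Phi_x$ over $z$. A factorization at $x$ then consists of a point $z\in\Phi_x$ and a point of $\lim_{\mathcal Q}E_y(z)$.

In the notation of (C2), applied to $Fy$, the space $E_y$ is a fibre of the map $X_S\to\lim_{S'\subsetneq S}X_{S'}$. There are two cases.

- If $|T|=1$, then $E_y\to\Phi_x$ is an equivalence by (C3). So $E_y(z)$ is contractible.
- If $|T|\ge2$, then by (C2) the cube $S'\mapsto X_{S'}$ is a product of cubes, each constant in some direction. So it is cartesian and $E_y$ is contractible. Thus $E_y$ defines a point $z_y\in\Phi_x$, and $E_y(z)$ is the space of paths from $z$ to $z_y$.

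Let $\mathcal Q'\subset\mathcal Q$ be the full subcategory where $|T|\ge2$. There are no morphisms from its complement to $\mathcal Q'$, and $E_y(z)$ is contractible on the complement. Hence the diagram $E_y(z)$ is the right Kan extension of its restriction to $\mathcal Q'$, and the two have the same limit.

So a factorization at $x$ is an extension of the map $|\mathcal Q'|\to\Phi_x$, $y\mapsto z_y$, over the cone on $|\mathcal Q'|$. The space $|\mathcal Q'|$ is the fibre of $L_r\to F_r(N)$ over $x$. Taking the limit over $x\in\mathcal G$ gives the lemma. ∎

In particular, $T_1$ is contractible and $T_2$ is the space of equivariant maps $\widetilde N\to F_2(\mathbb R^m)\simeq S^{m-1}$. The map $\pi_0T_\infty\to\pi_0T_2$ is $\alpha$.

Let $\Delta\subset D\subset N^r$ be the thin diagonal (all points equal) and the fat diagonal (some two points equal). Let $w$ be the equivariant orientation system of $N^r$.

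**Duality Lemma.** *For each $\Sigma_r$-module $A$ and each integer $j\le n-2$,*
$$H^{rn-j}_{\Sigma_r}(F_r(N),L_r;A)\cong H_j^{\Sigma_r}(N^r,\Delta;A\otimes w).$$

*Proof.* Stratify $N^r-\Delta$ by the pattern of coincidences. This stratification is locally that of a linear arrangement. So the exit path categories of $N^r-\Delta$ and $D-\Delta$ have these spaces as classifying spaces [Lu17, §A.9]. The first category consists of the second, the groupoid $F_r(N)$, and the paths from $D-\Delta$ to $F_r(N)$. These paths form the category defining $L_r$. Hence $N^r-\Delta$ is the double mapping cylinder of $D-\Delta\leftarrow L_r\to F_r(N)$, and the left side equals $H^{rn-j}_{\Sigma_r}(N^r-\Delta,D-\Delta;A)$.

Take an invariant regular neighbourhood $U$ of $\Delta$ compatible with $D$. We may replace $\Delta$ by $\operatorname{Int}U$ in the last group. The action is free off $D$, so Poincaré–Lefschetz duality and excision identify this group with
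$$H_j^{\Sigma_r}(N^r-D,\ U-D;\ A\otimes w).$$
Since $D$ has codimension $n$, the inclusions $N^r-D\subset N^r$ and $U-D\subset U\simeq\Delta$ are $(n-1)$-connected. The five lemma finishes the proof. ∎

Poincaré duality takes the transfer $\operatorname{tr}$ to the projection to coinvariants. So, for oriented $N$, the proof also gives the following.

**(†)** For $u\in H^{rn-j}(N^r,D;A)$, the restriction of $\operatorname{tr}u$ corresponds to the image of $u\cap[N^r]$ in $H_j^{\Sigma_r}(N^r,\Delta;A\otimes w)$.

### Obstruction groups

Let $r\ge3$ and put
$$i_r=(r-1)(m-2)+1,\qquad d_r=rn-i_r,\qquad d=d_3=3n-2m+3.$$
Then $d\le n-3$ and $d_{r+1}=d_r-(m-n-2)<d_r$.

The map $F_r(\mathbb R^m)\to M_r$ is well known to be an $i_r$-connected map of simply connected spaces. Forgetting the last point identifies its fibre $\Phi_r$ with the total fibre of the cube of subwedges of $\bigvee_{r-1}S^{m-1}$. By Hilton's theorem, $A_r=\pi_{i_r}\Phi_r$ is the free abelian group of Whitehead products involving each of the $r-1$ generators exactly once. The subgroup $\Sigma_{r-1}$ acts by permuting the generators. Longer products have degree greater than $rn$, and so
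$$\pi_{i_r+a}\Phi_r=A_r\otimes\pi^S_a\qquad\text{for }0\le a\le d_r.$$
The group $A_3\cong\mathbb Z$ is generated by the Whitehead product of the two generators. So $\Sigma_3$ acts on it by $\chi=\operatorname{sgn}^{m-1}$.

For an abelian group $B$ put
$$G^r_j(B)=H_j^{\Sigma_r}(N^r,\Delta;A_r\otimes B\otimes w).$$
By the Layer and Duality Lemmas, obstruction theory for the fibre of $T_r\to T_{r-1}$ has the following form:

- the obstructions to the existence of a point lie in $G^r_{d_r-a-1}(\pi_a^S)$, $a\ge0$;
- the differences between two points lie in $G^r_{d_r-a}(\pi^S_a)$, $a\ge0$;
- if $d_r<0$, then the fibre is $(-d_r-1)$-connected.

The last property gives $\pi_0T_\infty=\pi_0T_r$ for large $r$.

**Homology Lemma.** *(a) $G^r_j(B)=0$ for $j\le k$.*

*(b) If $N$ is non-orientable, then $G^3_1(\mathbb Z)=0$.*

*In (c)–(e) let $N$ be oriented.*

*(c) If $m-n$ is odd, then $p_{1*}+p_{2*}+p_{3*}$ induces an isomorphism $G^3_{k+1}(\mathbb Z)\cong H_{k+1}(N;\mathbb Z_3)$.*

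*(d) If $m-n$ is even, then $G^3_j(B)=0$ for $j\le\min(k+2,2k+1)$. If also $k\ge1$, then $G^3_{k+3}(\mathbb Z)$ maps onto $H_{k+1}(N;\mathbb Z_3)$.*

*(e) If $B$ is finitely generated and $j\le2k+1$, then $G^r_j(B)$ is finite.*

*Proof.* First let $N$ be non-orientable, so that $k=0$. Since $N^r$ is connected, $H_0(N^r,\Delta)$ vanishes for all local coefficients. This gives (a) in this case. It also shows that $G^3_1(\mathbb Z)$ is a quotient of the coinvariants of $H_1(N^3,\Delta;w)$ under the cyclic subgroup $C_3\subset\Sigma_3$.

The group $H_1(N^3,\Delta;w)$ is generated by the classes $[\gamma]$ of loops based on $\Delta$. They satisfy $[\gamma\gamma']=[\gamma]+w(\gamma)[\gamma']$. For $g\in\pi_1N$ the loops $(g,1,1)$, $(1,g,1)$, $(1,1,g)$ have the same class $e_g$ in the coinvariants, and these classes generate. If $g$ reverses orientation, then
$$0=[(g,g,g)]=e_g-e_g+e_g=e_g.$$
Such elements $g$ generate $\pi_1N$. This proves (b).

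Now let $N$ be oriented. There is a spectral sequence
$$E^2_{s,b}=H_s\big(\Sigma_r;\ H_b(N^r,\Delta;B)\otimes A_r\otimes\operatorname{sgn}^n\big)\ \Rightarrow\ G^r_{s+b}(B).$$
Put $V_r=\mathbb Z^r/\mathbb Z(1,\dots,1)$. By the Künneth formula, the projections give $H_b(N^r;B)\cong H_b(N;B)^r$ for $0<b\le2k+1$. The diagonal is split injective in homology. Hence
$$H_b(N^r,\Delta;B)=0\ \text{ for }b\le k,\qquad H_b(N^r,\Delta;B)=H_b(N;B)\otimes V_r\ \text{ for }0<b\le2k+1.$$
This proves (a).

Let $r=3$. Then $A_3\otimes\operatorname{sgn}^n$ is the character $\varepsilon=\operatorname{sgn}^{m-n-1}$. Let $H$ be an abelian group on which $\Sigma_3$ acts by $\varepsilon$, and consider
$$0\to H\to H\otimes\mathbb Z^3\to H\otimes V_3\to0.$$
The middle term is induced from the trivial subgroup of $C_3$, and the first map becomes multiplication by 3 on $C_3$-coinvariants. Therefore
$$H_s(C_3;H\otimes V_3)=\begin{cases}H/3H,&s=0,\\ \ker(3:H\to H),&s=1,\\ H_{s-1}(C_3;H),&s\ge2.\end{cases}$$
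All these groups are killed by 3, so the $\Sigma_3$-homology is the part fixed by a transposition. A transposition acts by $\varepsilon$ for $s=0,1$. For $s=2$ the group is $H\otimes C_3\cong H/3H$, and a transposition acts by $-\varepsilon$, because it inverts $C_3$.

If $m-n$ is odd, then $\varepsilon=1$ and $G^3_{k+1}(\mathbb Z)=E^2_{0,k+1}=H_{k+1}(N)\otimes\mathbb Z_3$. This is (c).

If $m-n$ is even, then $E^2_{s,b}=0$ for $s\le1$ and $b\le2k+1$. This gives the vanishing in (d). For $B=\mathbb Z$ we also have $E^2_{2,k+1}=H_{k+1}(N;\mathbb Z_3)$. This term lies in the lowest non-zero row, and for $k\ge1$ its only differential lands in $E^2_{0,k+2}=0$. So it is a quotient of $G^3_{k+3}(\mathbb Z)$.

The groups in (e) are finitely generated, so it suffices to show that they vanish rationally. For $r=3$ this is done above. For $r\ge4$, the $\Sigma_r$-coinvariants of $V_r\otimes A_r\otimes\operatorname{sgn}^n\otimes\mathbb Q$ are a quotient of the $\Sigma_{r-1}$-coinvariants of $A_r\otimes\operatorname{sgn}^n\otimes\mathbb Q$. The latter form the weight $r-1$ part of a free graded Lie algebra on one generator $x$, even or odd. This part is zero, since $[x,[x,x]]=0$. ∎

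Part (a) has the following consequence.

**(∗)** The map $\operatorname{Emb}^m(N)\to\pi_0T_3$ is surjective if $d_4\le k+1$, and bijective if $d_4\le k$. Here $d_4\le d-1$, and $d_4\le d-2$ when $m-n$ is even.

*Proof of the Preimage Theorem (a).* Here $d=k+1$, so $\operatorname{Emb}^m(N)=\pi_0T_3$ by (∗). All obstruction and difference groups for $T_3\to T_2$ vanish by the Homology Lemma (a), (b), (d). ∎

*Proof of the Range Theorem.* (a) Here $d\le k+2\le2k+1$ and $d_4\le k$. Apply (∗) and the Homology Lemma (d).

(b) Here $d_r\le d\le2k+1$ for all $r\ge3$. If $N$ is orientable, then all difference groups are finite by the Homology Lemma (e). If not, then $k=0$ and they vanish by (a) and (b). So each map $\pi_0T_r\to\pi_0T_{r-1}$ has finite preimages, and these maps are bijective for large $r$. ∎

*Proof of the Embedding Theorem (a).* In the first case $d\le k+2$. In the second case $d\le k+3$, $k\ge1$ and $m-n$ is even. In both cases $d_4\le k+1$, so (∗) applies. The obstruction groups for $T_3\to T_2$ have degree at most $d-1$, and vanish by the Homology Lemma (a), (b), (d). ∎

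### The primary obstruction of the third layer

From now on $N$ is oriented and $r=3$. Cohomology has coefficients in $R=\mathbb Z[1/2]$, twisted by $\chi$ in the $\Sigma_3$-equivariant case.

We first write out the square of the Layer Lemma. We have $L_3=L_{12}\sqcup L_{23}\sqcup L_{31}$. Here $L_{12}$ is the space of paths $x(s)$ in $N^3$ with $x_1(0)=x_2(0)\ne x_3(0)$ and $x(s)\in F_3(N)$ for $0<s\le1$; the other two pieces are similar. Let $W$ be the mapping cylinder of $L_3\to F_3(N)$, $x\mapsto x(1)$, with free end $L=L_3\times0$. Define
$$e:(W,L)\to(N^3,D),\qquad e(x,s)=x(s).$$
Define $\pi_{ij}:W\to\widetilde N$ to be $p_{ij}e$, except on the cylinder over $L_{ij}$, where $\pi_{ij}(x,s)=p_{ij}x(1)$.

We have $M_3\simeq P=(S^{m-1})^3$, with coordinates $u_{12},u_{23},u_{31}$ and $u_{ji}=-u_{ij}$. Put
$$\partial_{12}=\{u_{13}=u_{23}\}\subset P,\qquad\partial=\partial_{12}\sqcup\partial_{23}\sqcup\partial_{31}.$$
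By (C2) and (C3), $\partial_{12}$ is equivalent to the space of morphisms of $\operatorname{con}(\mathbb R^m)$ in which just the points 1 and 2 collide. Taking the source lifts $\partial\to P$ to $F_3(\mathbb R^m)$. For $\varphi\in T_2$, the point $z_y$ in the proof of the Layer Lemma has coordinates $\varphi(x_1(1),x_2(1))$ and $\varphi(x_1(0),x_3(0))$ in $\partial_{12}$. So the square is the composite
$$(W,L)\xrightarrow{\ (\varphi\pi_{12},\,\varphi\pi_{23},\,\varphi\pi_{31})\ }(P,\partial)\longrightarrow(P,F_3(\mathbb R^m)).$$

**The relative Arnold class.** Let $Y$ be a space with an involution $t$ such that $H^j(Y)=0$ for $j\ge2m-3$. Let $(W',L')$ be a $\Sigma_3$-pair with $L'=L'_{12}\sqcup L'_{23}\sqcup L'_{31}$. Suppose given maps $\pi_{ij}:W'\to Y$, permuted by $\Sigma_3$, such that $\pi_{ji}=t\pi_{ij}$ and $\pi_{13}=\pi_{23}$ on $L'_{12}$. To each symmetric class $a\in H^{m-1}(Y)$ we assign a class
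$$q(a)\in H^{2m-2}_{\Sigma_3}(W',L').$$

Use the graded commutative product of singular cochains $u\cdot v=\frac12(u\cup v+(-1)^{|u||v|}v\cup u)$. Represent $a$ by a symmetric cocycle, and put $a_{ij}=\pi_{ij}^*a$. The cocycle
$$a_{12}\cdot a_{23}+a_{23}\cdot a_{31}+a_{31}\cdot a_{12}$$
is $\chi$-equivariant. On $L'_{12}$ its first and last terms cancel, and it equals $(-1)^m\pi_{23}^*(a\cdot a)$.

Choose a cochain $\eta$ on $Y$ with coboundary $a\cdot a$. For $m$ even we have $a\cdot a=0$ and take $\eta=0$. The cochain $(-1)^m\pi_{23}^*\eta$ on $L'_{12}$, extended equivariantly to $L'$, makes our cocycle relative. Let $q(a)$ be its class.

The cochain $\eta$ is unique up to a coboundary. Applying the construction to $Y\times I$ then shows that $q(a)$ depends only on the class $a$. It is natural, is invariant under homotopies of the system $\pi_{ij}$, and satisfies $q(-a)=q(a)$.

**Arnold Class Lemma.** *Let $X$ be a point or a circle, and $\gamma:\widetilde N\times X\to S^{m-1}$ a family of equivariant maps. Let $o(\gamma)\in H^{2m-2}_{\Sigma_3}((W,L)\times X)$ be the primary obstruction to lifting this family to $T_3$.*

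*(a) We have $o(\gamma)=\pm q(\gamma^*\iota)+o_0\times1$, where the sign and the class $o_0\in H^{2m-2}_{\Sigma_3}(W,L)$ do not depend on $\gamma$.*

*(b) Let $m-n$ be odd, and let $a\in H^{m-1}(N^2\times X)$ be the symmetric extension of $\gamma^*\iota$. Then*
$$q(\gamma^*\iota)=\tfrac12\,e^*\operatorname{tr}(p_{12}^*a\cup p_{23}^*a).$$

In (b) the product is regarded as a class relative to $D\times X$. This is possible in a unique way, because $\dim(D\times X)<2m-3$.

*Proof.* (a) The class $o(\gamma)$ is induced from a universal class $o\in H^{2m-2}_{\Sigma_3}(P,\partial)$. Likewise $q(\gamma^*\iota)$ is induced from $q(\iota)$, defined for $Y=S^{m-1}$ and the pair $(P,\partial)$. Since 2 is invertible, $H^{2m-3}_{\Sigma_3}(\partial)$ is a summand of $H^{2m-3}(S^{m-1}\times S^{m-1})=0$. So both classes are determined by their images in $H^{2m-2}_{\Sigma_3}(P)$.

By the Serre exact sequence, the non-equivariant integral obstruction class generates the kernel of $H^{2m-2}(P;\mathbb Z)\to H^{2m-2}(F_3(\mathbb R^m);\mathbb Z)$. That kernel is generated by the Arnold class $\iota_{12}\iota_{23}+\iota_{23}\iota_{31}+\iota_{31}\iota_{12}$ [Co76]. So for a suitable sign $o\mp q(\iota)$ vanishes in $H^{2m-2}(P)$.

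The $\Sigma_3$-module $H^{m-1}(P)$ is induced from $\Sigma_2$, so it has no higher cohomology. By the Borel spectral sequence, $o\mp q(\iota)$ therefore comes from $H^{2m-2}_{\Sigma_3}(\mathrm{pt})$. This group equals $H^{2m-2}_{\Sigma_3}(\mathrm{pt},\Sigma_3/\Sigma_2)$, again because 2 is invertible. The composite
$$(W,L)\times X\to(P,\partial)\to(\mathrm{pt},\Sigma_3/\Sigma_2)$$
does not depend on $\gamma$ and factors through $(W,L)$. This proves (a).

(b) By naturality we may take $Y=N^2\times X$. As maps to $N^2$, the system $\pi_{ij}$ is homotopic to the system $p_{ij}e$, by sliding along the paths $x(s)$. On $L_{12}$ this homotopy moves only $\pi_{12}$ and $\pi_{21}$, so it is admissible.

Hence $q(\gamma^*\iota)$ is induced by $e$ from the class $q(a)$ of the pair $(N^3,D_{12}\sqcup D_{23}\sqcup D_{31})\times X$, where $D_{ij}=\{x_i=x_j\}\cong N^2$. The subspace has no equivariant cohomology in degrees $2m-3$ and $2m-2$. So $q(a)$ is determined by its absolute image. The defining cocycle is half the $\chi$-twisted sum of the six translates of $a_{12}\cdot a_{23}$. Thus the absolute image is $\frac12\operatorname{tr}(a_{12}\cup a_{23})$. ∎

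*Proof of the Embedding Theorem (b).* Here $d=k+2$. By (∗) and the Homology Lemma (a), (c), the only obstruction to realizing $\varphi$ is the primary one, in $G^3_{k+1}(\mathbb Z)=H_{k+1}(N;\mathbb Z_3)$. Inverting 2 does not change this group. By the Arnold Class Lemma for a point and (†), the obstruction equals $\pm\frac12\,\omega(\varphi)\star\omega(\varphi)$ plus a class independent of $\varphi$. ∎

### Monodromy

Put $G=G^3_d(\mathbb Z)$. Let $\Lambda_\varphi$ be the fibre of $T_3\to T_2$ over $\varphi$, and assume that it is non-empty. Two points $\xi,\xi'\in\Lambda_\varphi$ have a primary difference $\delta(\xi,\xi')\in G$.

The components of $T_3$ over the component of $\varphi$ are the orbits of $\pi_1(T_2,\varphi)$ on $\pi_0\Lambda_\varphi$. For a loop $\gamma$ put $\theta(\gamma)=\delta(\xi,\gamma\xi)$. Up to sign, this is the slant product of the primary obstruction for the family $\gamma$ with $[S^1]$. So $\theta$ does not depend on $\xi$ and is a homomorphism.

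Let $\sigma$ generate $H^1(S^1)$, and write
$$\gamma^*\iota=\omega\times1+b(\gamma)\times\sigma,\qquad\omega=\varphi^*\iota.$$
The classes $\omega$ and $b(\gamma)$ are symmetric. For $m-n$ odd we use the same letters for their symmetric extensions to $N^2$.

**Monodromy Lemma.** *(a) If $\omega=0$, then $\theta(\gamma)=0$ in $G\otimes R$.*

*(b) If $m-n$ is odd, then in $G\otimes R$ the class $\pm\theta(\gamma)$ is the image of $(p_{12}^*\omega\cup p_{23}^*b(\gamma))\cap[N^3]$.*

*(c) If $m-n$ is odd, then the reductions modulo 3 of the classes $b(\gamma)$ form the group $S(N)$.*

*Proof.* By the Arnold Class Lemma (a), $\theta(\gamma)=\pm q(\gamma^*\iota)/[S^1]$ in $G\otimes R$.

(a) A reflection of $S^1$ changes the sign of $\gamma^*\iota$, and so preserves $q(\gamma^*\iota)$. It also changes the sign of the slant product. Hence the slant product is zero.

(b) Put $b'=b(\gamma)\times\sigma$. By the Arnold Class Lemma (b), the part of $q(\gamma^*\iota)$ involving $\sigma$ is
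$$\tfrac12\,e^*\operatorname{tr}\big(p_{12}^*\omega\cup p_{23}^*b'+p_{12}^*b'\cup p_{23}^*\omega\big).$$
The transposition $(13)$ takes the first summand to $(-1)^{m-1}$ times the second. So the two summands have equal $\chi$-twisted transfers. Now apply (†).

(c) The loop space of $T_2$ at $\varphi$ is the space of sections of a bundle over $\widetilde N/t$ with fibre $\Omega S^{m-1}$. Since $2n\le2m-6$, Freudenthal's theorem identifies $\pi_1(T_2,\varphi)$ with a twisted stable cohomotopy group of $\widetilde N/t$. The twisting comes from $\varphi^*TS^{m-1}$, which is stably trivial over $\widetilde N$. So the corresponding group of the double cover is $\pi_S^{m-2}(\widetilde N)$. The class $b(\gamma)$ is the Hurewicz image of the pullback of $\gamma$ to this cover.

Conversely, let $g\in\pi_S^{m-2}(\widetilde N)$ have Hurewicz image $u$. Its transfer is a loop $\gamma$ with $b(\gamma)=u+(-1)^mt^*u$. Hence the $R$-span of the classes $b(\gamma)$ is the Hurewicz image of the $(-1)^m$-eigenspace of $t^*$ on $\pi^{m-2}_S(\widetilde N)\otimes R$.

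The involution acts by $(-1)^n$ on the $E_2$-term of the Atiyah–Hirzebruch spectral sequence for $\pi_S^*(N^2,\widetilde N)\otimes R$. So we may replace $\widetilde N$ by $N^2$ in this eigenspace. Finally, $\pi_S^{m-2}(N^2)=[N^2,S^{m-2}]$ by Freudenthal's theorem. Clearing denominators and reducing modulo 3, we obtain classes in $S(N)$. Every class $g^*\iota\in S(N)$ arises in this way, from $\frac12(g+(-1)^mt^*g)$. ∎

*Proof of the Preimage Theorem (b).* Here $d=k+1$, so $\operatorname{Emb}^m(N)=\pi_0T_3$ by (∗). By the Homology Lemma (a), (c), all obstruction and difference groups for $T_3\to T_2$ vanish except
$$G=G\otimes R=H_{k+1}(N;\mathbb Z_3).$$
So each $\Lambda_\varphi$ is non-empty, and $\delta$ makes $\pi_0\Lambda_\varphi$ a $G$-torsor.

Primary differences are preserved by transport along paths in $T_2$. Hence these torsor structures define an action of $G$ on $\pi_0T_3$, whose orbits are the preimages of $\alpha$. A loop $\gamma$ acts on $\pi_0\Lambda_\varphi$ as translation by $\theta(\gamma)$. So the stabilizer is the image of $\theta$. By the Monodromy Lemma (b), (c) and the Homology Lemma (c), this image is $\omega(\varphi)\star S(N)$. ∎

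*Proof of the Sharpness Examples.* In both cases $N$ embeds in $\mathbb R^{n+1}\subset\mathbb R^{m-1}$. Let $\xi_0\in\Lambda_\varphi$ be given by such an embedding. The map $\varphi$ is not onto, so $\omega=0$. By the Monodromy Lemma (a), the class $\delta(\xi_0,\xi)\in G\otimes R$ depends only on the component of $\xi$ in $T_3$. In both cases $d_4\le k+1$, so by (∗) every component of $T_3$ contains an embedding. It remains to count the values of $\delta(\xi_0,\cdot)$ in $G\otimes R$.

(a) Here $d=k+3$. The obstructions to realizing a given primary difference lie in the groups $G^3_{d-a-1}(\pi_a^S)$ with $a\ge1$. These vanish by the Homology Lemma (d). By the same lemma, $G$ maps onto $H_{k+1}(N;\mathbb Z_3)\ne0$. So there are at least three values.

(b) Here $d=2k+2<n-k-1$, so $H_d(N)=0$. Thus $H_d(N^3,\Delta;\mathbb Q)$ is induced from the $\Sigma_2$-module $H\otimes H$, where $H=H_{k+1}(N;\mathbb Q)=\mathbb Q^2$. Hence $G\otimes\mathbb Q$ is the symmetric or the exterior square of $H$, and is non-zero.

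The fibre $\Phi_3$ is $(2m-4)$-connected and the base has dimension $3n<4m-8$. So the lifting problem, with base section $\xi_0$, is in the stable range. Therefore $\pi_0\Lambda_\varphi$ is a twisted generalized cohomology group, and $\delta(\xi_0,\cdot)$ is the edge homomorphism of its Atiyah–Hirzebruch spectral sequence. The differentials leaving $G$ take values in subquotients of the finite groups $G^3_{d-a-1}(\pi^S_a)$, $a\ge1$. So the image of $\delta(\xi_0,\cdot)$ has finite index in $G$, and there are infinitely many values. ∎

## References

[AK21] G. Arone, V. Krushkal, *Embedding obstructions in $\mathbb R^d$ from the Goodwillie–Weiss calculus and Whitney disks*, arXiv:2101.10995.

[Br72] J. L. Bryant, *Approximating embeddings of polyhedra in codimension three*, Trans. Amer. Math. Soc. 170 (1972).

[BW18] P. Boavida de Brito, M. Weiss, *Spaces of smooth embeddings and configuration categories*, J. Topol. 11 (2018); arXiv:1502.01640.

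[BW24] P. Boavida de Brito, M. Weiss, *The torus trick for configuration categories*, arXiv:2401.00799.

[Co76] F. R. Cohen, *The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$*, in Lecture Notes in Math. 533, Springer, 1976.

[CS16] D. Crowley, A. Skopenkov, *Embeddings of non-simply-connected 4-manifolds in 7-space. I. Classification modulo knots*, arXiv:1611.04738.

[GW24] F. Göppl, M. Weiss, *A spectral sequence for spaces of maps between operads*, Algebr. Geom. Topol. 24 (2024).

[HRS25] P. J. Haine, M. Ramzi, J. Steinebrunner, *Fully faithful functors and pushouts of $\infty$-categories*, arXiv:2503.03916.

[KK24] M. Krannich, A. Kupers, *Infinity-operadic foundations for embedding calculus*, arXiv:2409.10991.

[La76] R. Lashof, *Embedding spaces*, Illinois J. Math. 20 (1976).

[Lu17] J. Lurie, *Higher Algebra*, 2017.

[Mu05] B. A. Munson, *Embeddings in the 3/4 range*, Topology 44 (2005); arXiv:math/0311423.

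[RS68] C. P. Rourke, B. J. Sanderson, *Block bundles I–III*, Ann. of Math. 87 (1968).

[Sk02] A. Skopenkov, *On the Haefliger–Hirsch–Wu invariants for embeddings and immersions*, Comment. Math. Helv. 77 (2002), 78–124.

[Sk06] A. Skopenkov, *Classification of embeddings below the metastable dimension*, arXiv:math/0607422.

[Sk07] A. Skopenkov, *A new invariant and parametric connected sum of embeddings*, Fund. Math. 197 (2007).

[We99] M. Weiss, *Embeddings from the point of view of immersion theory I*, Geom. Topol. 3 (1999), 67–101.
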